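# Estimating a sparse exchangeable graph: a short proof of consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veitch and Roy proved that the dilated empirical graphon consistently estimates the graphex of a sparse exchangeable graph, and Janson strengthened their convergence in probability to almost sure convergence. We give an elementary proof of the stronger statement. Ordering finite graphs by containment gives each random graph a distribution function, and consistency then follows as in the Glivenko–Cantelli theorem, from a variance bound and monotonicity. The argument applies to every graphex, with known or unknown sample sizes. It uses no martingales, ergodic theory or tightness arguments.

## 1. Introduction

This paper concerns the basic consistency theorem for sparse exchangeable graphs. These models were introduced by Caron and Fox [CF17] and developed in general in [VR15, BCCH18]. Their parameter is a *graphex* $\mathcal W=(I,S,W)$, which generates a random graph $\Gamma$ with vertex labels in $\mathbb R_+$. The observation of size $s$ is the finite graph $G_s$ obtained by keeping the edges with both labels in $[0,s]$ and then erasing the labels. The problem is to recover $\mathcal W$ from $G_s$.

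We first recall the formulation of Veitch and Roy [VR16]. Let $\mathrm{uKEG}(\mathcal W,r)$ be the law of $G_r$.

**Definition 1.1.** The notation $\mathcal W_k\to_{\mathrm{GP}}\mathcal W$ means that $\mathrm{uKEG}(\mathcal W_k,r)\to\mathrm{uKEG}(\mathcal W,r)$ weakly for each $r\ge0$.

When $s$ is known, the estimator is the *dilated empirical graphon* $\hat W_{(G_s,s)}$, which is the adjacency matrix of $G_s$ drawn with pixels of side $1/s$. The first result (Theorem 4.2) is that, for every graphex, almost surely
$$\hat W_{(G_s,s)}\to_{\mathrm{GP}}\mathcal W\qquad\text{as } s\to\infty .$$

When $s$ is unknown, the estimator is the *empirical graphon* $\tilde W_{G_s}$, which is the same picture scaled to the unit square. It is judged by the *graph sequence* $\mathscr G(\Gamma)$, the list of the successive nonempty values of $s\mapsto G_s$.

**Definition 1.2.** The notation $\mathcal W_k\to_{\mathrm{GS}}\mathcal W$ means that the graph sequence generated by $\mathcal W_k$ converges in distribution to the one generated by $\mathcal W$.

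The second result (Theorem 5.2) is that, for every non-trivial graphex, almost surely
$$\tilde W_{G_s}\to_{\mathrm{GS}}\mathcal W\qquad\text{as } s\to\infty .$$

In both results $s$ runs through the reals, so any random sequence $s_k\to\infty$ may be substituted for it. They therefore contain the main theorems of [VR16] (Theorems 4.8, 4.12 and 5.7 of the 2016 version). Those assert convergence in probability along sizes that are either independent of $\Gamma$ or equal to its jump times.

The almost sure, continuous-parameter statements are due to Janson [Jan17]. The contribution here is the proof. The argument of [VR16] first shows that randomly relabeled observations converge as point processes, using reverse martingale convergence and the ergodic theorem, with a further coupling for jump times. Two more couplings lead to the estimator, and a tightness and injectivity argument leads back to unlabeled graphs. Janson describes his proofs as technical improvements of these. Later work studies the same convergence through exchangeable point processes [BCCV19] and through a metric on graphexes [BCCL18].

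We work directly on the countable set of finite graphs and track one quantity: the probability that a random graph *fits inside* a fixed graph $H$. This quantity has three useful properties.

1. For a vertex sample of $G_s$, it is the conditional expectation of an average of i.i.d. indicators, so its variance is $O(1/s)$.
2. It is monotone in the sampled graph and in the sampling rate, so convergence along $s=n^2$ gives convergence along all $s$.
3. It concerns only graphs with at most as many vertices as $H$, so sampling with replacement changes it by $O(1/s)$.

Several ingredients are borrowed. The first step is Hoeffding's device of averaging over disjoint blocks [Hoe63, §5], used for subsampling in [PR94] and for subsampling graphon models in [LS19]. The second follows the textbook proofs of the strong law and of the Glivenko–Cantelli theorem. The relabeling property in Lemma 3.1 is from [VR16], and the construction proving it also appears in [BCCL18, §2]. The strategy of comparing sampling with and without replacement comes from [Kal99, VR16] and is also used in [Jan17, BCCV19]. We claim no novelty for making that comparison vertex by vertex. Everything we need about graphex processes is proved below.

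Section 2 sets up the model and the order on graphs. Section 3 proves a strong law for vertex sampling. Section 4 deduces consistency for known sizes, and Section 5 treats unknown sizes.

## 2. Preliminaries

Graphs may have loops, but have no multiple edges and no isolated vertices. A vertex with a loop is not isolated. Let $\mathbb G$ be the countable discrete set of finite unlabeled graphs, including the empty graph. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges, and $\mathcal G(\xi)$ for the unlabeled version of a labeled graph $\xi$.

**Definition 2.1.** A *graphex* $\mathcal W=(I,S,W)$ consists of a number $I\ge0$, an integrable function $S:\mathbb R_+\to\mathbb R_+$, and a symmetric measurable function $W:\mathbb R_+^2\to[0,1]$. With $\mu(x)=\int W(x,y)\,dy$, we require that

- $\mu<\infty$ almost everywhere, and $\{\mu>1\}$ has finite measure;
- $W$ is integrable on $\{\mu\le1\}^2$, and $\int W(x,x)\,dx<\infty$.

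The graphex is *non-trivial* if $I+\|S\|_1+\|W\|_1>0$. We identify $W$ with $(0,0,W)$.

**Definition 2.2.** Let $\{(\theta_i,\vartheta_i)\}$ be a unit-rate Poisson process on $\mathbb R_+^2$. Given these points, the *graphex process* $\Gamma$ has the following edges, with all choices independent:

- for each $i\le j$, the edge $\{\theta_i,\theta_j\}$ with probability $W(\vartheta_i,\vartheta_j)$;
- for each $i$, an edge from $\theta_i$ to every point of a rate-$S(\vartheta_i)$ Poisson process on $\mathbb R_+$;
- an edge $\{\rho,\rho'\}$ for every point $(\rho,\rho')$ of a rate-$I$ Poisson process on $\mathbb R_+^2$.

For an interval $J$, let $\Gamma_J$ consist of the edges with both endpoints in $J$. Put $\Gamma_s=\Gamma_{[0,s]}$ and $G_s=\mathcal G(\Gamma_s)$. Almost surely every $\Gamma_s$ is finite. Indeed, finitely many points with $\theta_i\le s$ have $\mu(\vartheta_i)>1$, each of them has finitely many neighbors in $[0,s]$, and the expected number of remaining edges is finite.

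We identify $\Gamma$ with the locally finite measure that has a unit atom at $(x,y)$ whenever $\{x,y\}$ is an edge. The laws of $\Gamma$ and $\Gamma_r$ are written $\mathrm{KEG}(\mathcal W)$ and $\mathrm{KEG}(\mathcal W,r)$. The *jump times* $\tau_1<\tau_2<\cdots$ are the distinct values of $\max(x,y)$ over the edges $\{x,y\}$. The graph sequence is $\mathscr G(\Gamma)=(G_{\tau_1},G_{\tau_2},\dots)$, and $\mathbb G^{\mathbb N}$ carries the product topology.

**Definition 2.3.** Number the vertices of $G\in\mathbb G$ arbitrarily as $1,\dots,v(G)$, and let $s>0$. The function $\hat W_{(G,s)}$ equals $1$ on $[\frac{u-1}s,\frac us)\times[\frac{w-1}s,\frac ws)$ whenever $\{u,w\}$ is an edge of $G$, and equals $0$ elsewhere. We set $\tilde W_G=\hat W_{(G,v(G))}$, or $\tilde W_G=0$ if $G$ is empty.

Write $G\preceq H$ if $G$ is isomorphic to a subgraph of $H$, not necessarily induced, and let ${\downarrow}H=\{G\in\mathbb G:G\preceq H\}$. For a law $Q$ on $\mathbb G$, the map $H\mapsto Q({\downarrow}H)$ serves as a distribution function. Throughout, $\|Q-Q'\|_{\mathrm{TV}}=\sup_A\,(Q(A)-Q'(A))$.

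**Lemma 2.4.** *Let $Q_s$ and $Q$ be laws on $\mathbb G$. If $Q_s({\downarrow}H)\to Q({\downarrow}H)$ as $s\to\infty$ for every $H$, then $\|Q_s-Q\|_{\mathrm{TV}}\to0$.*

*Proof.* The set ${\downarrow}H$ is finite. Since graphs have no isolated vertices, each of its members other than $H$ has fewer edges than $H$. Induction on $e(H)$ thus gives $Q_s\{H\}\to Q\{H\}$ for every $H$. By dominated convergence,
$$\|Q_s-Q\|_{\mathrm{TV}}=\sum_H\bigl(Q\{H\}-Q_s\{H\}\bigr)^+\to0. \qquad\square$$

## 3. Sampling

A *$p$-sampling* of a graph $G$ retains each vertex independently with probability $p$ and returns the graph formed by the edges among retained vertices [VR16]. In this section we show that an $r/s$-sampling of a single large observation $G_s$ has approximately the law of $G_r$.

Fix a graphex $\mathcal W$. The two distribution functions to be compared are
$$F_H(r)=\mathrm P(G_r\preceq H),\qquad \Phi_H(G,p)=\mathrm P(\text{a $p$-sampling of $G$ is}\preceq H),$$
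where $G\in\mathbb G$ is non-random. Enlarging $G$ or $p$ can only enlarge the sample, if each vertex is decided by the same uniform variable in both cases. Hence
$$\Phi_H(G',p')\le\Phi_H(G,p)\qquad\text{whenever } G\preceq G' \text{ and } p\le p'. \tag{3.1}$$

We need three elementary properties of the model.

**Lemma 3.1.**

1. *Let $J$ be an interval of length $a\in(0,\infty)$. Then $\mathcal G(\Gamma_J)$ has the law of $G_a$. Conditionally on $\mathcal G(\Gamma_J)$, the graph $\Gamma_J$ is distributed as $\mathcal G(\Gamma_J)$ with i.i.d. uniform labels from $J$.*
2. *The graphs $\Gamma_J$ for disjoint intervals $J$ are independent.*
3. *Each $F_H$ is continuous on $(0,\infty)$.*

*Proof.* (1) By the marking theorem for Poisson processes, $\Gamma_J$ can be generated in two stages. First, draw a rate-$a$ Poisson process $\{\vartheta_i\}$ on $\mathbb R_+$ and join each pair $i\le j$ with probability $W(\vartheta_i,\vartheta_j)$. Attach $\mathrm{Poi}(aS(\vartheta_i))$ new leaves to each $i$, add $\mathrm{Poi}(a^2I)$ disjoint edges on new vertices, and discard isolated vertices. Second, give the vertices independent uniform labels from $J$. The first stage determines $\mathcal G(\Gamma_J)$ and depends on $J$ only through $a$.

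(2) The graph $\Gamma_J$ uses only the points with $\theta_i\in J$, the edge choices and leaf processes belonging to those points, and the points $(\rho,\rho')\in J^2$. For disjoint intervals these are independent.

(3) Fix $r>0$. Almost surely $\Gamma_{r+1}$ is finite and, by (1), has no vertex labeled $r$. Then $G_a=G_r$ for all $a$ sufficiently near $r$. Apply bounded convergence. $\square$

The next bound is the only variance estimate in the paper.

**Lemma 3.2.** *For $0<a\le s$ and $H\in\mathbb G$,*
$$\mathbb E\Bigl[\bigl(\Phi_H(G_s,a/s)-F_H(a)\bigr)^2\Bigr]\le\frac a{2s}.$$

*Proof.* Let $m=\lfloor s/a\rfloor\ge s/(2a)$. For $1\le i\le m$, put $J_i=[(i-1)a,ia)$ and $Y_i=1[\mathcal G(\Gamma_{J_i})\preceq H]$. By Lemma 3.1(1) and (2), the $Y_i$ are i.i.d. Bernoulli variables with mean $F_H(a)$.

Now apply Lemma 3.1(1) to $[0,s]$. Given $G_s$, its vertices receive labels in $J_i$ independently with probability $a/s$. So each $\mathcal G(\Gamma_{J_i})$ is conditionally an $a/s$-sampling of $G_s$, and
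$$\Phi_H(G_s,a/s)=\mathbb E\Bigl[\frac1m\sum_{i=1}^mY_i\Bigm|G_s\Bigr].$$
Conditional expectation preserves the mean and does not increase the variance. The average has mean $F_H(a)$ and variance at most $1/(4m)\le a/(2s)$. $\square$

Monotonicity turns this bound into a strong law.

**Theorem 3.3.** *Almost surely, the following holds for all $H\in\mathbb G$, all $r>0$, and all functions $p:(0,\infty)\to[0,1]$ with $s\,p(s)\to r$:*
$$\Phi_H(G_s,p(s))\to F_H(r)\qquad\text{as } s\to\infty.$$

*Proof.* By Lemma 3.2, the series $\sum_{n\ge\sqrt a}\bigl(\Phi_H(G_{n^2},a/n^2)-F_H(a)\bigr)^2$ has finite expectation. Hence, almost surely,
$$\Phi_H(G_{n^2},a/n^2)\to F_H(a)\qquad\text{for all $H\in\mathbb G$ and all rational $a>0$}. \tag{3.2}$$
Fix an outcome for which (3.2) holds, and take rationals $0<a<r<b$. Let $n=\lfloor\sqrt s\rfloor$, so that $G_{n^2}\preceq G_s\preceq G_{(n+1)^2}$. Both $n^2p(s)$ and $(n+1)^2p(s)$ tend to $r$, so for large $s$ we have $a/n^2\le p(s)\le b/(n+1)^2\le1$. By (3.1),
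$$\Phi_H\Bigl(G_{(n+1)^2},\frac b{(n+1)^2}\Bigr)\le\Phi_H(G_s,p(s))\le\Phi_H\Bigl(G_{n^2},\frac a{n^2}\Bigr).$$
The outer terms tend to $F_H(b)$ and $F_H(a)$. Let $a\uparrow r$ and $b\downarrow r$, and use Lemma 3.1(3). $\square$

## 4. Estimation with known sizes

It remains to relate the estimator to $p$-sampling. Informally, the estimator takes a Poisson number of copies of each observed vertex, whereas $p$-sampling takes zero or one. The difference matters only at vertices that lie on a sampled edge, and a sample that fits inside $H$ has at most $v(H)$ of those.

### 4.1. Comparing the two sampling schemes

Consider the graphex process generated by $\hat W_{(G,s)}$. Call a point $(\theta_i,\vartheta_i)$ a *copy* of the vertex $u$ of $G$ if $\vartheta_i\in[\frac{u-1}s,\frac us)$. Points that are not copies lie on no edge, so Definition 2.2 reduces to the following description.

> $(\ast)$ The labels of the copies of the different vertices form independent Poisson processes of rate $1/s$. A copy of $u$ is joined to a copy of $w$ exactly when $\{u,w\}$ is an edge of $G$.

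This includes the case $u=w$, and the case where the two copies coincide, so it covers loops.

**Lemma 4.1.** *Let $G,H\in\mathbb G$ and $r,s>0$. Put $\lambda=r/s$ and $p=1-e^{-\lambda}$. Then*
$$e^{-\lambda v(H)}\,\Phi_H(G,p)\ \le\ \mathrm{uKEG}(\hat W_{(G,s)},r)({\downarrow}H)\ \le\ \Phi_H(G,p).$$

*Proof.* Let $\hat G$ be the size-$r$ graph generated by $(\ast)$, and let $N_u$ count the copies of $u$ with label at most $r$. The $N_u$ are i.i.d. $\mathrm{Poi}(\lambda)$. Thus the edges of $G$ within $A=\{u:N_u\ge1\}$ form a $p$-sampling $X$ of $G$. Choosing one copy of each vertex of $X$ shows that $X\preceq\hat G$, which gives the upper bound.

Every edge of $\hat G$ joins copies of vertices of $X$. Hence $\hat G$ is isomorphic to $X$ if $N_u=1$ for every vertex $u$ of $X$. Given $A$, which determines $X$, this event has probability
$$\bigl(\lambda e^{-\lambda}/p\bigr)^{v(X)}\ge e^{-\lambda v(X)},$$
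because $p\le\lambda$. Since $X\preceq H$ implies $v(X)\le v(H)$, the lower bound follows. $\square$

### 4.2. Consistency

**Theorem 4.2.** *Let $\mathcal W$ be any graphex. Almost surely, for every $r\ge0$, as $s\to\infty$,*
$$\bigl\|\mathrm{uKEG}(\hat W_{(G_s,s)},r)-\mathrm{uKEG}(\mathcal W,r)\bigr\|_{\mathrm{TV}}\to0 \tag{4.1}$$
*and*
$$\delta_s(r):=\bigl\|\mathrm{KEG}(\hat W_{(G_s,s)},r)-\mathrm{KEG}(\mathcal W,r)\bigr\|_{\mathrm{TV}}\to0. \tag{4.2}$$
*In particular, almost surely $\hat W_{(G_s,s)}\to_{\mathrm{GP}}\mathcal W$ and $\mathrm{KEG}(\hat W_{(G_s,s)})\to\mathrm{KEG}(\mathcal W)$ weakly.*

*Proof.* Work on the event of Theorem 3.3. The case $r=0$ is trivial, so let $r>0$ and take $p(s)=1-e^{-r/s}$. Then $s\,p(s)\to r$ and $e^{-rv(H)/s}\to1$. Both bounds in Lemma 4.1, applied to $G=G_s$, therefore tend to $F_H(r)$ for every $H$. Lemma 2.4 gives (4.1).

By Lemma 3.1(1), the two laws in (4.2) arise from those in (4.1) by the same random labeling. This cannot increase total variation distance, so (4.2) follows.

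Finally, random measures $\xi_n$ on $\mathbb R_+^2$ converge in distribution to $\xi$ in the vague topology if and only if $\int f\,d\xi_n\to\int f\,d\xi$ in distribution for every continuous $f\ge0$ of compact support [Kal02, Thm. 16.16]. Each such $f$ is supported in some $[0,r]^2$, so (4.2) gives the last assertion. $\square$

**Remark 4.3.** The same lemmas give a rate that is uniform over all graphexes. For $r,s>0$,
$$\bigl\|\mathrm{uKEG}(\hat W_{(G_s,s)},r)({\downarrow}H)-F_H(r)\bigr\|_{L^2}\le\sqrt{\frac r{2s}}+\bigl(v(H)+e(H)+1\bigr)\frac rs .$$
To see this, put $\lambda=r/s$ and $a=s(1-e^{-\lambda})$, so that $0\le1-a/r\le\lambda/2$. Lemmas 4.1 and 3.2 bound the $L^2$ distance to $F_H(a)$ by $\lambda v(H)+\sqrt{\lambda/2}$. If $G_r\not\preceq H$, then $G_r$ has a subgraph with at most $e(H)+1$ edges that does not fit inside $H$. For $G_a\preceq H$ to hold, one of the at most $2e(H)+2$ vertices of this subgraph must have its label in $(a,r]$. Lemma 3.1(1) thus gives $0\le F_H(a)-F_H(r)\le(e(H)+1)\lambda$.

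## 5. Estimation for unknown sizes

Since (4.2) holds in total variation, it transfers to any function of $\Gamma_r$, with no continuity to check. We apply this to initial segments of the graph sequence, after two observations.

**Lemma 5.1.**

1. *The process generated by a non-trivial graphex almost surely has infinitely many jump times.*
2. *For nonempty $G\in\mathbb G$ and $s>0$, the graph sequences generated by $\hat W_{(G,s)}$ and $\tilde W_G$ have the same law.*

*Proof.* (1) The expected number of non-loop edges in $\Gamma_1$ is $I+\|S\|_1+\frac12\|W\|_1>0$, so $\Gamma_1$ is nonempty with positive probability. By Lemma 3.1(1) and (2), almost surely $\Gamma_{[i-1,i)}$ is nonempty for infinitely many integers $i$. Each such interval contains a jump time.

(2) In $(\ast)$, replacing $s$ by $v(G)$ amounts to multiplying all labels by $v(G)/s$. This preserves their order, and hence the graph sequence. $\square$

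**Theorem 5.2.** *Let $\mathcal W$ be a non-trivial graphex. Almost surely, $\tilde W_{G_s}\to_{\mathrm{GS}}\mathcal W$ as $s\to\infty$. Moreover, for each $\ell$, the law of the first $\ell$ terms of the graph sequence converges in total variation.*

*Proof.* Fix an outcome for which (4.2) holds for all $r$ and $G_s$ is nonempty for all large $s$. By Lemma 5.1(2), we may replace $\tilde W_{G_s}$ by $\hat W_{(G_s,s)}$, which is non-trivial for such $s$. Write $P=\mathrm{KEG}(\mathcal W)$ and $P_s=\mathrm{KEG}(\hat W_{(G_s,s)})$.

Let $B$ be any event determined by the first $\ell$ terms of the graph sequence. The event $B\cap\{\tau_\ell\le r\}$ depends only on the edges with both labels in $[0,r]$. Therefore
$$P_s(B)\ge P_s(B,\ \tau_\ell\le r)\ge P(B,\ \tau_\ell\le r)-\delta_s(r)\ge P(B)-P(\tau_\ell>r)-\delta_s(r).$$
So the two laws of the first $\ell$ terms are within $P(\tau_\ell>r)+\delta_s(r)$ in total variation. Let $s\to\infty$ and then $r\to\infty$. The bound tends to zero by (4.2) and Lemma 5.1(1). Convergence for every $\ell$ implies convergence in distribution in $\mathbb G^{\mathbb N}$. $\square$

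**Corollary 5.3.** *Let $\mathcal W$ be non-trivial, and let $s_k\to\infty$ almost surely, with arbitrary dependence on $\Gamma$. Then, almost surely,*
$$\hat W_{(G_{s_k},s_k)}\to_{\mathrm{GP}}\mathcal W,\qquad \mathrm{KEG}(\hat W_{(G_{s_k},s_k)})\to\mathrm{KEG}(\mathcal W)\ \text{weakly},\qquad \tilde W_{G_{s_k}}\to_{\mathrm{GS}}\mathcal W.$$
*This applies in particular to the jump times $s_k=\tau_k$.*

*Proof.* Theorems 4.2 and 5.2 hold along all real $s\to\infty$ on a single event of probability one. The jump times are infinite in number by Lemma 5.1(1), and they diverge because every $\Gamma_s$ is finite. $\square$

## References

[BCCH18] C. Borgs, J. T. Chayes, H. Cohn and N. Holden. *Sparse exchangeable graphs and their limits via graphon processes.* J. Mach. Learn. Res. 18 (2018), no. 210, 1–71.

[BCCL18] C. Borgs, J. T. Chayes, H. Cohn and L. M. Lovász. *Identifiability for graphexes and the weak kernel metric.* arXiv:1804.03277, 2018.

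[BCCV19] C. Borgs, J. T. Chayes, H. Cohn and V. Veitch. *Sampling perspectives on sparse exchangeable graphs.* Ann. Probab. 47 (2019), 2754–2800.

[CF17] F. Caron and E. B. Fox. *Sparse graphs using exchangeable random measures.* J. R. Stat. Soc. Ser. B 79 (2017), 1295–1366.

[Hoe63] W. Hoeffding. *Probability inequalities for sums of bounded random variables.* J. Amer. Statist. Assoc. 58 (1963), 13–30.

[Jan17] S. Janson. *On convergence for graphexes.* arXiv:1702.06389, 2017, revised 2022.

[Kal99] O. Kallenberg. *Multivariate sampling and the estimation problem for exchangeable arrays.* J. Theoret. Probab. 12 (1999), 859–883.

[Kal02] O. Kallenberg. *Foundations of Modern Probability.* 2nd ed., Springer, 2002.

[LS19] R. Lunde and P. Sarkar. *Subsampling sparse graphons under minimal assumptions.* arXiv:1907.12528, 2019.

[PR94] D. N. Politis and J. P. Romano. *Large sample confidence regions based on subsamples under minimal assumptions.* Ann. Statist. 22 (1994), 2031–2050.

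[VR15] V. Veitch and D. M. Roy. *The class of random graphs arising from exchangeable random measures.* arXiv:1512.03099, 2015.

[VR16] V. Veitch and D. M. Roy. *Sampling and estimation for (sparse) exchangeable graphs.* arXiv:1611.00843, 2016; Ann. Statist. 47 (2019), 3274–3299.
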